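\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\FF}{\mathbb{F}}

\title{A Simpler Proof for Linear-Time and Distributed\\ List Coloring of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Postle showed that a graph on a fixed surface can be colored from given lists in linear time, and in $O(\log n)$ distributed rounds, whenever a coloring exists. The lists have size five, or size four if the girth is at least four, or size three if the girth is at least five. His proof rests on several long papers about critical graphs and on the theory of hyperbolic families.

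We give a much shorter route. For girth five, the earlier machinery is replaced by linear algebra over $\FF_3$ and a bound on induced forests. For five colors, it is replaced by a short potential argument based on Thomassen's theorem. This proves the linear-time theorem in full, and the distributed theorem for girth four and five, from classical results alone. For the distributed theorem with five colors, we still cite one deep theorem of Postle and Thomas.
\end{abstract}

\section{Introduction}

\noindent{\bf List Coloring Graphs on Surfaces.}
An \emph{$L$-coloring} of a graph $G$ is a proper coloring in which each vertex $v$ receives a color from its list $L(v)$. The assignment $L$ is of \emph{type 345} if, for some $g\in\{3,4,5\}$, the girth of $G$ is at least $g$ and all lists have size at least $8-g$. Planar graphs are always colorable from such lists: the case $g=4$ is easy, and the other two are due to Thomassen~\cite{T5,T3}. On a surface of Euler genus $\gamma$ a coloring need not exist. Dvo\v{r}\'ak and Kawarabayashi~\cite{DK} found one, when there is one, in time $n^{O(\gamma+1)}$. Postle~\cite{P} improved this as follows.

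\begin{theorem}\label{Linear}
For every surface $\Sigma$ there is a linear-time algorithm that, given a graph $G$ embeddable in $\Sigma$ and a type 345 list assignment $L$, returns an $L$-coloring of $G$ or reports that none exists.
\end{theorem}

\noindent{\bf Distributed Algorithms.}
We use the standard LOCAL model: vertices know $n$, have distinct $O(\log n)$-bit identifiers, and exchange messages of any length in synchronous rounds. Polylogarithmic algorithms for planar graphs were first obtained with seven colors~\cite{GPS}, and then with six~\cite{ABBE,CM}. The second main result of~\cite{P} reaches five.

\begin{theorem}\label{Local}
For every surface $\Sigma$ there is a deterministic LOCAL algorithm that, given an $n$-vertex graph $G$ embeddable in $\Sigma$ and a type 345 list assignment $L$ for which $G$ is $L$-colorable, finds an $L$-coloring in $O(\log n)$ rounds.
\end{theorem}

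\noindent{\bf What Is Simplified, and What Is Not.}
The proof in~\cite{P} imports density theorems for critical graphs in a disk~\cite{PT2,P3}, strong hyperbolicity for five colors and for girth five~\cite{PT,P3}, and the structure theorem for hyperbolic families~\cite{PT}. It then proves that a further family is strongly hyperbolic.

None of this is used here for Theorem~\ref{Linear}, or for the cases $g=4,5$ of Theorem~\ref{Local}. Our inputs are Thomassen's $5$-list-coloring theorem, Rado's theorem, separator theorems, and $O(\log^* n)$-round coloring of graphs of bounded degree. In particular, we use no earlier theorem on coloring graphs of girth five.

We fall short of an elementary proof in one case. For Theorem~\ref{Local} with $g=3$, we cite the Postle--Thomas linear bound for planar critical graphs (Theorem~\ref{PTbound}). That result is deep, and it is also an input to~\cite{P}. We use it once, in Section~\ref{Several}.

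\medskip
\noindent{\bf Sources of the Ideas.}
Deletable sets, pockets, Theorem~\ref{Many} and Algorithm~\ref{AlgLocal} come from~\cite{P}. Section~\ref{OneFace} is a potential argument in the manner of Kostochka and Yancey~\cite{KY}. It shortens the proof of Postle and Thomas~\cite{PT2}, from which it takes the small boundary terms, the two layers of vertices with three colored neighbors, and the idea of the last reduction. Shrinking a disk by separators, as in Lemma~\ref{Flat}, appears in~\cite{DP}, and the use of bounded width goes back to~\cite{DK}.

Lemma~\ref{Forest} passes to correspondence coloring~\cite{DPcorr} and adapts the proof of Tarsi's lemma~\cite{AL}. Lemma~\ref{FVS} slightly improves the bound $(n-2)/3$ of Kelly and Liu~\cite{KL}, and we measure slack against their inequality. The link between subcubic feedback sets and matroids is known~\cite{UKG}. I have not seen Lemmas~\ref{Forest} and~\ref{FVS} elsewhere.

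\section{Proof Overview and Algorithms}

\noindent{\bf Proof Overview.}
Both algorithms remove small sets that can always be colored afterwards. The coloring theory is contained in one inequality: a planar set with no such subset meets more edges than Euler's formula allows, unless its boundary is large. Two structure theorems follow. The first gives the linear-time algorithm, and the second gives the distributed one.

Throughout, $g\in\{3,4,5\}$, the graph $G$ has girth at least $g$, and $\gamma$ is the Euler genus of $\Sigma$. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges.

\subsection{A Density Theorem}

\begin{definition}
A non-empty set $D\subseteq V(G)$ is \emph{deletable} if $G[D]$ is $L$-colorable whenever $|L(v)|\ge 8-g-|N(v)\setminus D|$ for all $v\in D$. A set is \emph{irreducible} if it has no deletable subset. A \emph{$C$-pocket} is a connected set of at most $C$ vertices, each of degree at most $C$ in $G$. Two sets \emph{touch} if they intersect or are joined by an edge.
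\end{definition}

Each component of a deletable set is deletable. Let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$, and let $\inc(D)$ be the number of edges with an end in $D$. Put
\[
\rho(D)=\inc(D)-\tfrac{g}{g-2}\,|D|.
\]
If $G[D\cup N(D)]$ embeds in $\Sigma$, then Euler's formula gives
\begin{equation}\label{Euler}
\rho(D)\le 3(|N(D)|+\gamma).
\end{equation}
When $G[D]$ is planar, let $h(D)$ be the least $h\ge1$ such that, in some plane drawing of $G[D]$, the vertices with neighbors outside $D$ lie on $h$ faces. We call $D$ \emph{flat} if $h(D)=1$.

\begin{theorem}\label{Density}
Let $\varepsilon=10^{-8}$. There is a constant $A$ such that the following hold for every non-empty irreducible set $D$ with $G[D]$ planar.
\begin{enumerate}
\item[(a)] If $g\in\{4,5\}$ or $D$ is flat, then $\rho(D)\ge\varepsilon|D|$.
\item[(b)] In all cases, $\rho(D)\ge\varepsilon|D|-A(h(D)-1)\log(2|D|)$.
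\end{enumerate}
\end{theorem}

Only part (b) with $g=3$ depends on Theorem~\ref{PTbound}.

\subsection{Two Structure Theorems}

The first theorem uses only part (a). The second uses part (b).

\begin{theorem}\label{Layers}
For every $\Sigma$ there is $C$ such that, if $G$ is connected, embeds in $\Sigma$ and has no deletable $C$-pocket, then every layer of every breadth-first search of $G$ has at most $C$ vertices.
\end{theorem}

\begin{theorem}\label{Many}
For every $\Sigma$ there is $C$ such that, if $G$ embeds in $\Sigma$ and $v(G)\ge C\gamma$, then $G$ has at least $v(G)/2C$ deletable $C$-pockets, no two of which touch.
\end{theorem}

\subsection{Two Coloring Algorithms}

Take $C\ge2$ large enough for both theorems.

\begin{algo}[sequential]\label{AlgLinear}\leavevmode
\begin{enumerate}
\item While the current graph has a deletable $C$-pocket, remove one.
\item Color each remaining component by dynamic programming along its breadth-first layers. If this is impossible, report that no coloring exists.
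\item Restore and color the pockets in reverse order.
\end{enumerate}
\end{algo}

\begin{algo}[distributed]\label{AlgLocal}
Let $G_0=G$ and $T=\lceil 2C\ln n\rceil+1$.
\begin{enumerate}
\item For $i=0,\dots,T-1$, let $R_i$ be the union of the deletable $C$-pockets of $G_i$, and let $G_{i+1}=G_i-R_i$. Each $v\in R_i$ selects such a pocket $D_v\ni v$.
\item For all $i$ in parallel, label $R_i$ with a bounded number of labels so that $D_u$ and $D_v$ do not touch when $u\ne v$ have the same label.
\item Color each component of $G_T$ by exhaustive search.
\item For $i=T-1,\dots,0$, and for each label in turn, every $v\in R_i$ with that label erases any colors on $D_v$ and colors $D_v$ compatibly with its colored neighbors.
\end{enumerate}
\end{algo}

\subsection{Outline of Paper}

Section~\ref{Analysis} analyzes the algorithms. Section~\ref{Structure} derives the structure theorems from Theorem~\ref{Density}, which is proved in Section~\ref{DensityProof}.

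\section{Algorithm Analysis}\label{Analysis}

\begin{proof}[Proof of Theorem~\ref{Linear}]
Step 3 of Algorithm~\ref{AlgLinear} succeeds by deletability. So $G$ is $L$-colorable exactly when the graph left after Step 1 is.

A vertex lies in a bounded number of $C$-pockets. These can be listed and tested in constant time, since a test involves only lists of size at most five, up to renaming colors. For Step 1, keep a queue that initially holds all vertices, and test the pockets containing each vertex as it leaves the queue. A set can become a deletable pocket only when one of its vertices loses a neighbor. So after a removal it suffices to add the at most $C^2$ neighbors of the removed pocket to the queue. Thus Step 1 takes linear time, and so does Step 3.

In Step 2 all layers have at most $C$ vertices, by Theorem~\ref{Layers}. All degrees are then less than $3C$, so longer lists may be cut to size $3C$ without affecting colorability. Each layer now has a bounded number of colorings, and edges join only equal or consecutive layers. Hence the dynamic program takes linear time.
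\end{proof}

\begin{proof}[Proof of Theorem~\ref{Local}]
By Theorem~\ref{Many}, $v(G_{i+1})\le(1-\frac1{2C})v(G_i)$ as long as $v(G_i)\ge C\gamma$. Hence $v(G_T)\le C\gamma$, and Step 3 of Algorithm~\ref{AlgLocal} takes $O(1)$ rounds. It succeeds because $G$ is $L$-colorable.

The graph $G[R_i]$ has maximum degree at most $C$. If $D_u$ and $D_v$ touch, then $u$ and $v$ are at distance less than $2C$ in it. So Step 2 amounts to coloring a graph of bounded degree with a bounded number of colors, which takes $O(\log^*n)$ rounds~\cite{GPS,Lin}.

In Step 4 the colored vertices at stage $i$ all lie in $G_i$, so deletability in $G_i$ supplies the required colorings. Pockets treated simultaneously do not touch, and at the end of the stage all of $G_i$ is colored. Each of the $T$ stages of Steps 1 and 4 takes $O(1)$ rounds.
\end{proof}

\section{Surface Structure Theorems}\label{Structure}

We need two separator results. The second comes from applying the separator theorem of~\cite{GHT} recursively, as in~\cite{LT}.

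\begin{theorem}[Miller~\cite{Mil}]\label{Miller}
Every $n$-vertex plane triangulation has a cycle of length at most $\sqrt{8n}$ with at most $2n/3$ vertices strictly on each side.
\end{theorem}

\begin{theorem}\label{Shatter}
For fixed $\Sigma$ and every $r\ge1$, every $n$-vertex graph embeddable in $\Sigma$ has a set of $O(n/\sqrt r)$ vertices whose removal leaves components of at most $r$ vertices.
\end{theorem}

\begin{lemma}\label{Flat}
Let $n_0=(120/\varepsilon)^2$. If $G$ has no deletable $16n_0$-pocket, then every flat set $D$ with $|D|\ge n_0$ satisfies $\rho(D)\ge\frac\varepsilon2|D|+60\sqrt{|D|}$.
\end{lemma}

\begin{proof}
We use induction on $n=|D|$. Suppose first that $n\le4n_0$. If $\rho(D)<\varepsilon n$, then $\inc(D)<16n_0$, and $D$ has a deletable subset by Theorem~\ref{Density}(a). A component of that subset is a deletable $16n_0$-pocket, a contradiction. So $\rho(D)\ge\varepsilon n\ge\frac\varepsilon2n+60\sqrt n$.

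Now let $n>4n_0$. Add to $G[D]$ a new vertex $z$ adjacent to the vertices with neighbors outside $D$, and extend the result to a plane triangulation. Theorem~\ref{Miller} gives a cycle $Z$ of length at most $3\sqrt n$. Let $D_1$ and $D_2$ be the parts of $D$ strictly on its two sides. Then $|D_i|\ge n/4$ and $|D_1|+|D_2|\ge0.95n$, so $\sqrt{|D_1|}+\sqrt{|D_2|}\ge1.2\sqrt n$.

If $z$ is not strictly on the side of $D_i$, then $D_i$ is flat. Indeed, each of its vertices with a neighbor outside $D_i$ is adjacent to $Z$ in the triangulation.

Suppose $z\notin V(Z)$, and let $D_1$ be the side without $z$. Then $N(D_1)\subseteq V(Z)\subseteq D$. As $G[D]$ is planar, \eqref{Euler} gives $\rho(D_1)\le9\sqrt n$, while induction gives $\rho(D_1)\ge30\sqrt n$. Therefore $z\in V(Z)$, both sides are flat, and
\[
\rho(D)\ge\rho(D_1)+\rho(D_2)-9\sqrt n\ge\tfrac\varepsilon2(n-3\sqrt n)+63\sqrt n\ge\tfrac\varepsilon2n+60\sqrt n.\qedhere
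\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Layers}]
Take $C\ge16n_0$. By Lemma~\ref{Flat} and \eqref{Euler}, there is $K=K(\gamma)$ such that $|D|\le K(|N(D)|+1)$ for every flat set $D$.

Take a $2$-cell embedding of $G$ of Euler genus at most $\gamma$, and a breadth-first tree $T$. Choose a spanning tree of the dual that crosses no edge of $T$. By Euler's formula, at most $\gamma$ edges are used by neither tree. Together with $T$, they form a graph with a single face, which is an open disk. Repeatedly prune leaves other than the root. The complement remains a disk, and the remaining vertex set $Y$ is connected and has at most $2\gamma+1$ vertices in each layer.

Fix a layer. Let $U_r$ be the union of the layers whose indices differ from its index by at most $r$. Put $u_r=|U_r|$ and $y_r=(2\gamma+1)(2r+1)$. Let $W$ be the vertex set of the component of $G-(U_r\setminus Y)$ containing $Y$, and let $D=V(G)\setminus W$.

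The graph $G[D]$ is drawn in the disk, and $G[W]$ is connected and contains the boundary of the disk. So $D$ is flat or empty. Also $U_r\setminus Y\subseteq D$ and $N(D)\subseteq(U_{r+1}\setminus U_r)\cup(Y\cap U_r)$. Hence
\[
u_r\le y_r+K(u_{r+1}-u_r+y_r+1).
\]
With $\theta=K/(K+1)$, this gives $u_r\le\theta u_{r+1}+2y_r$. Since $u_r\le v(G)$ for all $r$, iteration yields $u_0\le2\sum_{r\ge0}\theta^ry_r$. This bound depends only on $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Many}]
Let $r$ be a large constant, $C=4r$ and $n=v(G)\ge C\gamma$. Let $X$ consist of the set from Theorem~\ref{Shatter} and the vertices of degree more than $r$. Then $|X|+\gamma=O(n/\sqrt r)$, and the components $D_1,D_2,\dots$ of $G-X$ are $r$-pockets.

Thicken the graphs $G[D_i]$ to disjoint surfaces $\Sigma_i\subseteq\Sigma$ with boundary. At most $\gamma$ of these are non-planar, which accounts for at most $n/4$ vertices. Let $h_i$ be the number of boundary circles of $\Sigma_i$ crossed by edges of $G$. If $\Sigma_i$ is planar, capping its circles shows that $h(D_i)\le\max\{h_i,1\}$.

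Form a multigraph whose nodes are the $\Sigma_i$ and the regions of their complement, with one edge for each boundary circle. Its cycle rank is at most $\gamma$, since any $\gamma+1$ disjoint circles disconnect $\Sigma$. Every crossed circle borders one of the at most $|X|$ regions that meet $X$. Therefore $\sum_{i:\,h_i\ge1}(h_i-1)\le|X|+\gamma$.

Let $U$ be the union of the irreducible $D_i$ with $\Sigma_i$ planar. By Theorem~\ref{Density}(b) and \eqref{Euler},
\[
\varepsilon|U|-A(|X|+\gamma)\log(2r)\le\rho(U)\le3(|X|+\gamma).
\]
For large $r$ it follows that $|U|+|X|\le n/4$. So at least $n/2$ vertices lie in components $D_i$ that have a deletable subset. Choose a connected deletable subset in each of these components.
\end{proof}

\section{Density of Irreducible Sets}\label{DensityProof}

\subsection{Girth Four}

\begin{proof}[Proof of Theorem~\ref{Density} for $g=4$]
Every vertex of $D$ has degree at least four in $G$. Let $D_4$ be the set of those with degree exactly four. A $4$-cycle in $G[D_4]$ would be induced, and so deletable, as $4$-cycles are $2$-list-colorable. Thus $G[D_4]$ has girth at least five and at most $\frac53|D_4|$ edges. Hence $\inc(D)\ge\frac73|D_4|$. Summing degrees gives $2\inc(D)\ge5|D|-|D_4|$. Together these give $\inc(D)\ge(2+\frac1{17})|D|$.
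\end{proof}

\subsection{Girth Five}

For $g=5$, the next two lemmas give $\inc(D)\ge(\frac53+\frac1{540})|D|$, which proves Theorem~\ref{Density} in this case.

\begin{lemma}\label{Forest}
Let $g=5$. If $D$ is irreducible and $F\subseteq D$ induces a forest, then $\inc(D)\ge|D|+|F|$.
\end{lemma}

\begin{lemma}\label{FVS}
Every $n$-vertex planar graph of girth at least five has an induced forest on at least $(\frac23+\frac1{540})n$ vertices.
\end{lemma}

Both proofs use Rado's theorem in its deficiency form.

\begin{theorem}[Rado~\cite{Rado}, Perfect~\cite{Per}]\label{Rado}
Let $B_1,\dots,B_p$ be sets in a matroid with rank function $\rk$. The largest independent set of distinct representatives of some of the $B_i$ has size
$\min_I\bigl(\rk(\bigcup_{i\in I}B_i)+p-|I|\bigr)$, where $I$ ranges over the subsets of $\{1,\dots,p\}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{Forest}]
We use induction on $|D|$, and may assume $D\neq\emptyset$. Take lists of size at most three witnessing that $D$ is not deletable. Pad each list to size three with dummy colors, assigning the dummy colors at $v$ to distinct edges from $v$ to $V(G)\setminus D$. Identify each padded list with $\FF_3$.

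Every permutation of $\FF_3$ has the form $x\mapsto\pm x+a$. So each edge $e=uv$ of $G[D]$ has an affine function $y_e=x_u\pm x_v+a$ that vanishes whenever $u$ and $v$ have the same color. Each edge $e$ carrying a dummy color at $v$ has a function $y_e=x_v+a$ that vanishes at that color. At every point $x\in\FF_3^D$, some $y_e$ vanishes.

Let $E$ be a minimal set of edges with this last property. Let $K$ be the set of their ends in $D$, and let $F'=F\cap K$. It suffices to prove $|E|\ge|K|+|F'|$, since $\inc(D)\ge|E|+\inc(D\setminus K)$ and induction applies to $D\setminus K$.

For a set of edges, let $\rk$ be the rank of the linear parts of their functions. By minimality, every vertex of $K$ meets at least three edges of $E$, and the edges of $E$ inside $K$ connect $K$. So $\rk(E)\ge|K|-1$. Suppose for a contradiction that $|E|-|F'|\le\rk(E)$.

Root each tree of the forest formed by $F'$ and the edges of $E$ inside it. For $v\in F'$, let $E_v$ consist of the edges of $E$ at $v$ other than the edge to its parent. These sets are disjoint. Partition $E$ into \emph{blocks}: the sets $E_v$, each of \emph{cost} $|E_v|-1$, and the remaining single edges, each of cost $1$. The total cost is $|E|-|F'|$.

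\begin{claim}\label{Point}
There is a point $x$ at which $y_e\ne0$ for every single-edge block $\{e\}$, and, for each $v\in F'$, the values $y_e$ with $e\in E_v$ are all zero or all non-zero.
\end{claim}

\begin{proof}
Choose a family $\mathcal B$ of blocks that maximizes cost minus rank. The family of all blocks does no better than the empty family, so we may assume that $\mathcal B$ omits a block. By the minimality of $E$, there is a point at which all functions in $\mathcal B$ are non-zero. Let $W$ be the affine subspace on which they keep these values.

By the choice of $\mathcal B$, every family of other blocks has rank on $W$ at least its cost. Apply Theorem~\ref{Rado}, repeating each such block as often as its cost. This selects every remaining single edge, and all but one edge $e_v$ of each remaining $E_v$, so that the selected functions are independent on $W$.

Introduce a variable $t_v$ for each remaining $E_v$. By independence, there is an affine map $t\mapsto x(t)\in W$ under which $y_e=1$ on the selected single edges and $y_e=t_v$ on $E_v\setminus\{e_v\}$. Write $y_{e_v}(x(t))=(Mt+b)_v$. The polynomial $\det(M-\operatorname{diag}(s))$ is multilinear in $s$, and the coefficient of $\prod_v s_v$ is $\pm1$. So it is non-zero for some choice of signs $s_v=\pm1$. For that choice, solve $Mt+b=\operatorname{diag}(s)\,t$. Then all values on $E_v$ equal $\pm t_v$, as required.
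\end{proof}

Start from this point and process each tree from its root downwards. When $v$ is reached, the values on $E_v$ are unchanged, and the value on its parent edge, if any, is non-zero. If the values on $E_v$ are zero, change $x_v$ by $\pm1$, choosing the sign that keeps the parent edge non-zero. All edges of $E$ at $v$ then have non-zero values. At the end no $y_e$ with $e\in E$ vanishes, a contradiction.
\end{proof}

\subsection{Induced Forests}

Let $\phi(G)$ be the least size of a \emph{feedback set}, that is, a vertex set meeting all cycles. Let $\mu(G)$ be the cycle rank. Call $G$ \emph{tight} if it is connected, has a cycle, and deleting any edge lowers $\phi$. Every graph has a subgraph with the same value of $\phi$ whose components are tight. A tight graph has no bridge, and each of its vertices lies in a minimum feedback set.

Let $G$ be tight and let $v\in V(G)$. Then $G-v$ contains disjoint tight subgraphs $H_1,\dots,H_p$ with $\sum_i\phi(H_i)=\phi(G)-1$. Contract each $H_i$ to a node $h_i$, keeping all other edges, including loops and parallel edges. The resulting multigraph $Q$ has no bridge, and $\mu(G)=\mu(Q)+\sum_i\mu(H_i)$. We use this notation in both proofs below.

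\begin{lemma}\label{Subcubic}
If $G$ is tight and has maximum degree at most three, then $2\phi(G)\le\mu(G)+1$.
\end{lemma}

\begin{proof}
We use induction, with $v$ arbitrary. Let $B_i$ be the set of edges of $Q$ at $h_i$. Choose at most one edge from each $B_i$. Some minimum feedback set of $H_i$ contains an end of the chosen edge. These feedback sets have only $\phi(G)-1$ vertices in total, so a cycle of $G$ avoids them all. Hence $Q$ has a cycle avoiding the chosen edges.

Thus no set of representatives is a basis of the cographic matroid of $Q$, whose rank function is $\rk(B)=\mu(Q)-\mu(Q-B)$. By Theorem~\ref{Rado}, there is a set $I$ with $\mu(Q-\bigcup_{i\in I}B_i)>p-|I|$. Let $G'=G-\bigcup_{i\in I}V(H_i)$. Deleting a vertex of degree at most three lowers $\mu$ by at most two. So, by induction,
\[
2\phi(G')\ge\mu(G')>\sum_{i\notin I}(\mu(H_i)+1)\ge2\sum_{i\notin I}\phi(H_i).
\]
The disjoint union of $G'$ and the $H_i$ with $i\in I$ therefore needs $\phi(G)$ vertices to meet its cycles. By tightness it is all of $G$, so $I=\emptyset$. The display now gives $\mu(G)>2\phi(G)-2$.
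\end{proof}

\begin{proof}[Proof of Lemma~\ref{FVS}]
It suffices to prove $\phi\le(\frac13-\frac1{540})n$ for tight planar graphs of girth at least five. Put
\[
\sigma=2n-3\mu-7,\qquad s=2\mu+n-7\phi.
\]
Euler's formula gives $\sigma\ge0$ for every connected planar graph of girth at least five that has a cycle. We prove by induction that every tight such graph satisfies
\begin{equation}\label{Slack}
3n-\mu\le\begin{cases}180s+60&\text{if }\sigma=0,\\180s&\text{if }\sigma\ge1.\end{cases}
\end{equation}
Substituting $\mu\le(2n-7)/3$ in \eqref{Slack} gives $1260\phi\le420n-\frac73n$, the desired bound.

Suppose first that the maximum degree is at most three. Lemma~\ref{Subcubic} gives $s\ge\sigma/2$. Also $\mu\le n/2+1$, so $n\le2\sigma+20$. Thus $3n-\mu\le6\sigma+60$, and \eqref{Slack} follows.

Otherwise, take $v$ of degree at least four. Since $G$ is not a cycle, $p\ge1$. Each $h_i$ has degree at least three in $Q$. If not, take a minimum feedback set of $H_i$ containing an end of an edge at $h_i$. After its removal, no cycle of $G$ meets $H_i$. So $\phi(G)\le\phi(H_i)+\phi(G-V(H_i))$, contrary to tightness.

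Let $\ell$ be the number of vertices other than $v$ outside the $H_i$. They have degree at least two, so counting degrees in $Q$ gives $\mu(Q)\ge2+p/2$. In particular $\mu(Q)\ge3$. Put
\[
\Delta=s(G)-\sum_is(H_i)=2\mu(Q)+\ell-6.
\]
Then $\Delta\ge\ell\ge0$ and $\Delta\ge p+\ell-2$. If $p_0$ of the graphs $H_i$ have $\sigma=0$, induction gives
\[
3n-\mu(G)\le180(s(G)-\Delta)+60p_0+3\ell.
\]
If $\Delta\ge1$, then $60p_0+3\ell\le60(\Delta+2)\le180\Delta$, and we are done.

If $\Delta=0$, then $\ell=0$, $\mu(Q)=3$ and $p\le2$. In this case $v$ sends at least two edges to each $H_i$. This is clear for $p=1$. For $p=2$, the degrees of $v,h_1,h_2$ are $4,3,3$, and any other distribution of the edges at $v$ would create a bridge. Adding $v$ and two such edges to $H_i$ lowers $\sigma$ by one, so $\sigma(H_i)\ge1$. Hence $p_0=0$, and again we are done.
\end{proof}

\subsection{Five Colors and One Face}\label{OneFace}

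\begin{theorem}[Thomassen~\cite{T5}]\label{Thom}
A plane graph is $L$-colorable if $|L(v)|\ge3$ for vertices on the outer face and $|L(v)|\ge5$ for all other vertices.
\end{theorem}

From now on, $G$ denotes a non-null plane graph equipped with a \emph{deficit} function $\delta:V(G)\to\{0,1,2,\dots\}$. For $X\subseteq V(G)$, the graph $G[X]$ keeps its deficits. We write $G/X$ for $G-X$ with each $\delta(v)$ increased by $|N(v)\cap X|$. We say that $G$ is
\begin{itemize}
\item \emph{bad} if it is not $L$-colorable for some lists with $|L(v)|\ge5-\delta(v)$;
\item \emph{critical} if it is bad and no proper induced subgraph is bad;
\item \emph{irreducible} if $G/X$ is bad for every proper subset $X$ of $V(G)$;
\item a \emph{canvas} if all vertices of positive deficit lie on the outer face.
\end{itemize}
Every bad graph has a critical induced subgraph. A critical graph is connected and irreducible. It satisfies $d(v)\ge5-\delta(v)$ for all $v$, and by Theorem~\ref{Thom} it has a vertex of positive deficit. Put
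\[
\lambda(G)=e(G)+\sum_v(\delta(v)-3),\qquad\lambda(X)=\lambda(G[X]).
\]
Then $\lambda(G)=\lambda(X)+\lambda(G/X)$.

A set $D$ as in Theorem~\ref{Density} gives an irreducible graph with $\delta(v)=|N(v)\setminus D|$ and $\lambda=\rho(D)$. So part (a) for $g=3$ is the following statement.

\begin{lemma}\label{Disk}
Every irreducible canvas $G$ satisfies $\lambda(G)\ge\varepsilon v(G)$.
\end{lemma}

Let $q$ be the total deficit, $b$ the number of vertices of positive deficit, and $\tau$ the number of inner faces of length three. With $n=v(G)$ and $\eta=1/100$, define
\[
\Psi=\lambda-\eta q+\eta^2(2n-\tau)-\eta^3b-\eta^4n.
\]

\begin{lemma}\label{Potential}
Every irreducible canvas $G$ satisfies $\Psi(G)\ge3/2$.
\end{lemma}

Euler's formula gives $\tau\ge2e(G)-4n$, that is, $2n-\tau\le2(q-\lambda)$. So Lemma~\ref{Potential} yields $(1-2\eta^2)\lambda\ge\eta^4n$, and Lemma~\ref{Disk} follows.

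\begin{proof}[Proof of Lemma~\ref{Potential}]
Call a non-empty proper subset $X$ of $V(G)$ \emph{attached} if each component of $G[X]$ meets the outer face. Then $G/X$ is an irreducible canvas. Let $m$ be the number of edges leaving $X$. At most $m$ triangular faces meet both $X$ and its complement. The sum $q(G[X])+q(G/X)$ exceeds $q(G)$ by $m$, and $b(G)\le b(G[X])+b(G/X)$. Hence
\begin{equation}\label{Split}
\Psi(G)\ge\Psi(G[X])+\Psi(G/X)+(\eta-\eta^2)m.
\end{equation}

Let $G$ be a smallest counterexample. Then $n\ge2$, since a single bad vertex has $\delta\ge5$ and $\Psi>3/2$. Also $G$ is critical, since otherwise \eqref{Split} applied to a critical subgraph gives $\Psi(G)\ge3$. In particular $\delta\le4$. Fix lists with $|L(v)|=5-\delta(v)$ from which $G$ cannot be colored. By minimality,
\begin{equation}\label{NoGain}
\Psi(G)-\Psi(G/X)<0\quad\text{for every attached set }X.
\end{equation}

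Say that an attached set $X$ \emph{saves $t$} if $G/X$ stays bad when its deficits are lowered by a total of $t$, remaining non-negative. Every attached set saves $0$. Our usual way to save is to color part of $X$ so that the rest of $X$ can always be colored last. This saves one for each edge from the uncolored part of $X$ to $V(G)\setminus X$.

\begin{claim}\label{Save}
No attached set $X$ with $|X|\le6$ and $\lambda(X)\ge-1$ saves $t\ge1-\lambda(X)$.
\end{claim}

\begin{proof}
Suppose that $X$ does. Take a critical subgraph $K$ of $G/X$ with respect to the lowered deficits. It has $\Psi\ge3/2$, and restoring a unit of deficit raises $\Psi$ by at least $0.98$.

If $K$ is all of $G-X$, then $\Psi(G/X)\ge3/2+0.98t$. Otherwise $V(K)$ is attached in $G/X$, and \eqref{Split} gives $\Psi(G/X)\ge3$. Since $q(G[X])\le24$ and $\tau(G[X])\le2|X|$, we have $\Psi(G[X])\ge\lambda(X)-1/4$. In either case \eqref{Split} gives $\Psi(G)>3/2$, a contradiction.
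\end{proof}

By Claim~\ref{Save} with $t=0$, no vertex has deficit four. So the minimum degree is at least two and $n\ge3$. Call a vertex of deficit three a \emph{corner}. By the same claim, no two corners are adjacent.

\begin{claim}\label{Corner}
A corner $x$ has degree two or three. If it has degree three, then its neighbors span a path of length two, and at most one of them has deficit zero.
\end{claim}

\begin{proof}
Suppose that $x$ has degree $d$, lies on $\tau_x\le d-1$ inner triangular faces, and has $\nu$ neighbors of deficit zero. Then
\[
\Psi(G)-\Psi(G/\{x\})\ge\eta(d-3)+\eta^2(2-\tau_x)+\eta^3(\nu-1)-\eta^4.
\]
By \eqref{NoGain}, $d\le3$, and $d=3$ forces $\tau_x=2$ and $\nu\le1$.
\end{proof}

Color all corners arbitrarily. This coloring does not extend, so by Theorem~\ref{Thom} some other vertex $y$ is left with at most two colors. Choose a set $P$ of exactly $3-\delta(y)\ge1$ corners adjacent to $y$. Put $S=P\cup\{y\}$, and note that $\lambda(P)=\lambda(S)=0$. Let $x\in P$ have least degree.

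Now keep only the colors on $P\setminus\{x\}$. Let $L'$ be the set of colors still available at $y$, so $|L'|\ge3$. If some color for $x$ leaves three colors at $y$, then $P$ saves $1$, contrary to Claim~\ref{Save}. Hence $|L'|=3$ and $L(x)\subseteq L'$.

If $x$ has degree two, color $y$ from $L'\setminus L(x)$. Then $x$ can be colored last, so $S$ saves $1$, a contradiction. Thus every vertex of $P$ has degree three. Write $N(x)=\{y,z,w\}$.

For $u\in\{z,w\}$, let $a(u)=\delta(u)+|N(u)\cap(S\setminus\{x\})|$. Then $\lambda(S\cup\{u\})=a(u)-2$, so $a(u)\le2$ by Claim~\ref{Save}. If $a(u)=2$, we can color $y$ and then $u$ outside $L(x)$. Now $x$ can be colored last, so $S\cup\{u\}$ saves $1$, a contradiction. Hence $a(z),a(w)\le1$.

By Claim~\ref{Corner} we may assume $\delta(w)\ge1$. So $\delta(w)=1$, and $w$ has no neighbor in $S\setminus\{x\}$. The path in Claim~\ref{Corner} must then be $yzw$. It follows that $\delta(z)=0$ and that $z$ has no neighbor in $P\setminus\{x\}$.

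Next we bound the degree of $y$. The set $S$ has total deficit $2|P|+3\le9$, and $|P|+d(y)$ edges leave it. If the second number exceeds the first, then \eqref{Split} gives
\[
\Psi(G)-\Psi(G/S)\ge\eta-10\eta^2-4\eta^3-4\eta^4>0,
\]
contrary to \eqref{NoGain}. So $d(y)\le|P|+3$. Also $d(y)\ge5-\delta(y)=|P|+2$. Thus $y$ has one or two neighbors outside $P\cup\{z\}$, and $w$ is not among them. Color $z$ from $L(z)\setminus L'$.
\begin{itemize}
\item If $y$ has one such neighbor, let $X=S\cup\{z\}$. At the end we can color $x$, avoiding the color of $w$, and then $y$, avoiding the colors of $x$ and that neighbor.
\item If $y$ has two such neighbors, let $X=S\cup\{z,w\}$. Since $|L(w)|=4$, we can give $w$ a color outside $L(x)$ and different from that of $z$. At the end we can color $y$, avoiding its two neighbors, and then $x$, avoiding the color of $y$.
\end{itemize}
In both cases $\lambda(X)=-1$ and $X$ saves $2$, contrary to Claim~\ref{Save}.
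\end{proof}

This completes the proof of Theorem~\ref{Linear}, and of Theorem~\ref{Local} for $g=4,5$.

\subsection{Five Colors and Several Faces}\label{Several}

It remains to prove Theorem~\ref{Density}(b) for $g=3$. Here we use the one deep result announced in the introduction, a special case of~\cite[Theorem~3.18]{PT}.

\begin{theorem}[Postle and Thomas]\label{PTbound}
There is a constant $c>1$ with the following property. Let $J$ be a planar graph with lists of size at least five, and let $H$ be a proper subgraph of $J$. Suppose that, for every proper subgraph $J'$ of $J$ containing $H$, some coloring of $H$ from the lists extends to $J'$ but not to $J$. Then $v(J)\le c\,v(H)$.
\end{theorem}

We need only the following consequence; compare~\cite{PTfaces}.

\begin{lemma}\label{Depth}
In a critical plane graph $K$, every vertex is at distance at most $1+c\ln v(K)$ from a vertex of positive deficit.
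\end{lemma}

\begin{proof}
Fix lists witnessing that $K$ is bad, and a minimal subgraph $K'$ that cannot be colored from them. It is connected and spanning. Let $v$ be at distance $d$ in $K'$ from the vertices of positive deficit, and let $B_i$ be the ball of radius $i$ about $v$ in $K'$.

For $1\le i<d$, put $J=K'[B_i]$ and $H=K'[B_i\setminus B_{i-1}]$. If $f\in E(J)\setminus E(H)$, then a coloring of $K'-f$ restricts to a coloring of $H$ that extends to $J-f$ but not to $J$. So Theorem~\ref{PTbound} applies, and $|B_{i-1}|\le(1-1/c)|B_i|$. Hence $d\le1+c\ln v(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Density}(b) for $g=3$]
Let $G$ be an irreducible plane graph on $n$ vertices, with $h\ge1$ marked faces covering all vertices of positive deficit. Put $r=1+c\ln n$, and choose $A$ so that $A\log(2n)\ge4(2r+2)$ for all $n$. We show by induction on $n$ that
\[
\lambda(G)\ge\varepsilon n-A(h-1)\log(2n).
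\]
Let $X$ be a connected set incident with a marked face. In $G/X$, mark each face that contains a marked face of $G$. These faces cover all vertices of positive deficit, and the marked faces incident with $X$ have merged into one.

Take a critical induced subgraph $K$ of $G$. If its vertices of positive deficit all lie on one marked face, then $K$ can be drawn as a canvas. Lemma~\ref{Disk} gives $\lambda(K)\ge\varepsilon v(K)$. We finish by induction applied to $G/V(K)$, unless that graph is null, in which case we are already done.

Otherwise, use Lemma~\ref{Depth} to assign to each vertex of $K$ a nearest marked face, at distance at most $r$. Some edge of $K$ has its ends assigned to different faces. So a path with vertex set $X$, where $|X|\le2r+2$, joins two marked faces. We have
\[
\lambda(X)\ge-3|X|\ge\varepsilon|X|-A\log(2n),
\]
and $G/X$ is null or has at most $h-1$ marked faces. Induction completes the proof.
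\end{proof}

\end{document}
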